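\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Orientability and Poincar\'e duality of GKM graphs without freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
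Goertsches, Konstantis and Zoller characterized orientability of an abstract GKM graph through its rational graph cohomology, assuming that the equivariant graph cohomology is a free module. We remove this assumption. The cohomology of every $d$-valent GKM graph vanishes above degree $2d$, and in degree $2d$ it is one-dimensional if the graph is orientable and zero otherwise. Poincar\'e duality holds exactly when the graph is orientable and its equivariant cohomology is free. We also prove integral versions, and show by example that integral graph cohomology can be nonzero in arbitrarily high degrees for fixed valency.
\end{abstract}

\section{Introduction}

By the work of Goresky, Kottwitz and MacPherson \cite{GKM}, the cohomology of many manifolds with an action of a torus $T=T^k$ can be computed from a graph whose edges are labeled by weights. Guillemin and Zara \cite{GZ1,GZ2} axiomatized these graphs. To an abstract GKM graph $\Gamma$ one attaches an algebra $H_T^*(\Gamma)$ over $R=H^*(BT)$, defined by congruences along the edges, and its quotient $H^*(\Gamma)=H_T^*(\Gamma)/R^+H_T^*(\Gamma)$. If $\Gamma$ is $d$-valent and comes from a GKM manifold, then $H^*(\Gamma)$ is the cohomology of a closed manifold of dimension $2d$. A basic question is how much of this behaviour follows from the axioms alone.

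Goertsches, Konstantis and Zoller introduced a combinatorial notion of orientability in \cite{GKZ22}. In \cite[Theorem 1.1]{GKZ26} they proved that it is equivalent to the nonvanishing of $H^{2d}(\Gamma)$, and also to Poincar\'e duality, provided that $H_T^*(\Gamma)$ is a free $R$-module. Freeness is automatic for $k=2$, but fails already for small graphs with $k=3$; see \cite[Section 5]{GS} and \cite[Example 4.10]{GKZ26}. Without it, their duality argument gives no upper bound on the degrees in which $H^*(\Gamma)$ is nonzero. Our main result covers all GKM graphs. Coefficients are rational unless indicated.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any $d$-valent abstract $T^k$-GKM graph. Then $H^n(\Gamma)=0$ for $n>2d$, and the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is orientable.
\item $H^{2d}(\Gamma)\neq 0$.
\item $H^{2d}(\Gamma)$ is one-dimensional, spanned by the Thom class of any vertex.
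\end{enumerate}
Moreover, $H^*(\Gamma)$ satisfies $2d$-dimensional Poincar\'e duality if and only if $\Gamma$ is orientable and $H_T^*(\Gamma)$ is a free $R$-module.
\end{thm}

Condition 2 serves as the definition of orientability in \cite{EGS}. The question of how the two definitions are related was raised in \cite[Remark 2.20]{GKZ22} and answered in \cite{GKZ26} in the free case. Theorem \ref{thm:main} shows that they always agree. It also shows that freeness, which is necessary for realizability by a GKM manifold, is a consequence of Poincar\'e duality.

Among earlier results, Luo \cite{Luo} proved $\dim H^{2d}(\Gamma)\leq 1$ for $T^2$-graphs immersed in the plane in general position. It is also known that the Thom class of a vertex is nonzero in $H^*(\Gamma)$ precisely for orientable $\Gamma$: see \cite[Proposition 2.23]{GKZ22} and \cite[Corollary 3.2]{GKZ26}, and McDaniel \cite{McD} for the corresponding statement on $1$-skeleta. Our task is therefore to show that there are no other classes in degrees $\geq 2d$.

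We deduce this from a description of generators in all degrees. A \emph{face} of $\Gamma$ is a component of the subgraph formed by all vertices and by the edges whose labels lie in a given subspace. Its \emph{rank} is the dimension of the span of its labels. Compact supports are understood in the sense of \cite{GKZ26}, which we recall in Section \ref{sec:faces}.

\begin{thm}\label{thm:introfaces}
Let $\Gamma$ be any $d$-valent abstract GKM graph.
\begin{enumerate}
\item For every integer $s$, the space $H^{2d-2s}(\Gamma)$ is spanned by classes with compact support in faces of rank at most $s$. In particular, $H^{2d-2}(\Gamma)$ is spanned by the Thom classes of the edges.
\item For every $i\geq 0$, the module $\Tor^R_i(H_T^*(\Gamma),\QQ)$ vanishes in degrees above $2d$.
\end{enumerate}
\end{thm}

Thus the bound $2d$ applies to the generators of $H_T^*(\Gamma)$, to its relations and to all higher syzygies. The statement on edges was known for $d=3$ and $k=2$ \cite[Section 2.4]{GKZ22}.

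For the proof we approximate $H_T^*(\Gamma)$ by a Mayer--Vietoris complex built from the proper faces, and bound its local cohomology by induction on the rank. Approximations of this kind are familiar elsewhere. The closest one is due to DiPasquale \cite{DP1,DP2}, who bounds the regularity of spline modules of low projective dimension with a \v{C}ech-type complex of locally supported splines, following an idea of Gruson, Lazarsfeld and Peskine \cite{GLP}. Our localization step parallels the local functors of Solomon and Terao \cite{ST}, and Bath \cite{Bath} uses a similar K\"unneth reduction for logarithmic forms. In our setting the induction works in every rank because a Thom isomorphism yields the same bound for every face, whatever its valency.

The argument applies over any field in which adjacent labels remain independent. Over the integers the outcome is as follows.

\begin{thm}\label{thm:introZ}
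Let $\Gamma$ be a $d$-valent $T^k$-GKM graph in which adjacent labels are coprime.
\begin{enumerate}
\item $H^*(\Gamma;\ZZ)$ satisfies $2d$-dimensional Poincar\'e duality if and only if $\Gamma$ is orientable and $H_T^*(\Gamma;\ZZ)$ is free over $H^*(BT;\ZZ)$.
\item Suppose that every set of labels at a vertex spans a direct summand of $\ZZ^k$. Then $H^n(\Gamma;\ZZ)=0$ for $n>2d$, and the Thom class of any vertex generates $H^{2d}(\Gamma;\ZZ)$. This group is $\ZZ$ if $\Gamma$ is orientable and $\ZZ/2$ otherwise.
\item If $k=2$, then the vanishing above degree $2d$ and the generation by a Thom class hold without the additional assumption in 2.
\item For $k=3$ both can fail. In fact, for every $j\geq 1$ there is such a graph which is orientable and $7$-valent, and has $H^{2j}(\Gamma;\ZZ)\neq 0$.
\end{enumerate}
\end{thm}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:int} extends integration and equivariant duality to our coefficient rings. Faces are studied in Section \ref{sec:faces} and used in Section \ref{sec:vanishing} to prove Theorem \ref{thm:introfaces}. In Section \ref{sec:top} we derive Theorem \ref{thm:main} and the first two parts of Theorem \ref{thm:introZ}. The other two parts are proved in Section \ref{sec:Z}.

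\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops; multiple edges are allowed. We write $V(\Gamma)$ for the set of vertices and $E(\Gamma)$ for the set of oriented edges. An edge $e$ runs from $i(e)$ to $t(e)$, its reverse is $\bar e$, and $E_v$ is the set of edges starting at $v$. Subgraphs contain $\bar e$ whenever they contain $e$. A \emph{connection} is a family of bijections $\nabla_e\colon E_{i(e)}\to E_{t(e)}$ with $\nabla_e e=\bar e$ and $\nabla_{\bar e}=\nabla_e^{-1}$.

We work with unsigned GKM graphs as in \cite{GKZ26}. Their labels are only defined up to sign, and we fix one sign for each unoriented edge.

\begin{defn}
A $d$-valent \emph{abstract $T^k$-GKM graph} is a connected $d$-valent graph $\Gamma$ with nonzero labels $\alpha_e=\alpha_{\bar e}\in\ZZ^k$, pairwise linearly independent at each vertex, which admits a connection and signs $\varepsilon(e,e')=\pm1$ such that
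\begin{equation}\label{eq:connection}
\alpha_{\nabla_e e'}\equiv \varepsilon(e,e')\,\alpha_{e'} \mod \alpha_e\qquad\text{for all } e'\in E_{i(e)}\setminus\{e\}.
\end{equation}
Put $\eta(e)=-\prod_{e'}\varepsilon(e,e')$. The graph is \emph{orientable} if the product of the $\eta(e)$ along every closed edge path is $1$.
\end{defn}

We fix a connection. The signs are then unique, so $\varepsilon(\bar e,\nabla_e e')=\varepsilon(e,e')$ and $\eta(\bar e)=\eta(e)$. Orientability is independent of all choices \cite[Section 2.3]{GKZ22}.

The coefficient ring $\Lambda$ will always be a field or a subring of $\QQ$. Let $R=\Lambda[x_1,\ldots,x_k]$ with $x_a$ in degree $2$, let $R^+=(x_1,\ldots,x_k)$, and let $L\cong\Lambda^k$ be the module of linear forms. We regard the labels as elements of $L$. For a graded module $M$ we write $M_j=M^{2j}$ and call $j$ the \emph{polynomial degree}. The equivariant and the ordinary \emph{graph cohomology} are
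\begin{align*}
H_T^*(\Gamma;\Lambda)&=\{f\in R^{V(\Gamma)}\mid f_{i(e)}\equiv f_{t(e)} \bmod \alpha_e\text{ for all }e\in E(\Gamma)\},\\
H^*(\Gamma;\Lambda)&=H_T^*(\Gamma;\Lambda)/R^+H_T^*(\Gamma;\Lambda).
\end{align*}
We say that $H^*=H^*(\Gamma;\Lambda)$ satisfies \emph{$2d$-dimensional Poincar\'e duality} if, for some linear form $\lambda\colon H^{2d}\to\Lambda$ extended by zero to $H^*$, the pairing $(a,b)\mapsto\lambda(ab)$ induces an isomorphism $H^*\to\Hom_\Lambda(H^*,\Lambda)$.

\begin{defn}
The graph $\Gamma$ is \emph{coprime over $\Lambda$} if the labels at each vertex are nonzero and pairwise coprime in the factorial ring $R$. It is \emph{split over $\Lambda$} if, in addition, every set of labels at a vertex spans a direct summand of $L$.
\end{defn}

\begin{rem}
Over a field the two conditions agree, and \emph{every GKM graph is split over $\QQ$}. Over $\ZZ$, coprimality is the usual hypothesis of integral GKM theory; see \cite{Zoller} for a discussion. It cannot be omitted from Theorem \ref{thm:introZ}: for two vertices joined by edges with labels $2x_1$ and $2x_2$, the Thom class of a vertex is twice a generator of $H^4(\Gamma;\ZZ)\cong\ZZ$. The graph of a torus action is split over $\ZZ$ when the tangent representations at the fixed points have connected isotropy groups.
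\end{rem}

Put $p_v=\prod_{e\in E_v}\alpha_e$ and $p_e=\prod_{e'\in E_{i(e)}\setminus\{e\}}\alpha_{e'}$. By \eqref{eq:connection},
\begin{equation}\label{eq:pe}
p_{\bar e}\equiv-\eta(e)\,p_e \mod\alpha_e.
\end{equation}
The \emph{Thom class} $\Th_v$ of a vertex has the value $p_v$ at $v$. The Thom class $\Th_e$ of an edge has the values $p_e$ at $i(e)$ and $-\eta(e)p_{\bar e}$ at $t(e)$. All their other values are zero. These classes lie in $H_T^*(\Gamma;\Lambda)$, have degrees $2d$ and $2d-2$, and satisfy
\begin{equation}\label{eq:thom}
\alpha_e\Th_e=\Th_{i(e)}-\eta(e)\Th_{t(e)}.
\end{equation}
As observed in \cite{GKZ22}, it follows that all $\Th_v$ agree up to sign in $H^*(\Gamma;\Lambda)$, and that $2\Th_v=0$ there if $\Gamma$ is not orientable.

\section{Integration and equivariant duality}\label{sec:int}

Call $\Gamma$ \emph{$\Lambda$-orientable} if it is orientable or $\Lambda$ has characteristic $2$. In this case we can choose $\Psi\colon V(\Gamma)\to\{\pm1\}\subset\Lambda$ with $\Psi(t(e))=\eta(e)\Psi(i(e))$ for all $e$, and we set
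\[
\int f=\sum_{v\in V(\Gamma)}\Psi(v)\frac{f_v}{p_v}.
\]
For rational coefficients the next proposition is contained in \cite[Theorems 3.1 and 4.3]{GKZ26}, and its first part goes back to \cite[Theorem 2.2]{GZ1}. We include a proof because we need other coefficients.

\begin{prop}\label{prop:duality}
Let $\Gamma$ be $\Lambda$-orientable and coprime over $\Lambda$, and let $A=H_T^*(\Gamma;\Lambda)$. Then $\int$ is an $R$-linear map $A\to R$ of degree $-2d$ with $\int\Th_v=\Psi(v)$, and
\[
D\colon A\longrightarrow\Hom_R(A,R),\qquad D(f)(g)=\int fg,
\]
is an isomorphism.
\end{prop}

\begin{proof}
To see that $\int f\in R$, it suffices to show $\int f\in R_{(\pi)}$ for each prime element $\pi$ of $R$. At most one label at each vertex is divisible by $\pi$. Hence the vertices with $\pi\mid p_v$ come in pairs $v=i(e)$, $w=t(e)$ with $\pi\mid\alpha_e$. Such a pair contributes
\[
\Psi(v)\,\frac{f_v\,p_{\bar e}+\eta(e)f_w\,p_e}{\alpha_e\,p_e\,p_{\bar e}}.
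\]
By \eqref{eq:pe} the numerator is congruent to $\eta(e)p_e(f_w-f_v)\equiv0$ modulo $\alpha_e$. Since $\pi$ does not divide $p_ep_{\bar e}$, the contribution lies in $R_{(\pi)}$.

The formula $D(f)(\Th_v)=\Psi(v)f_v$ shows that $D$ is injective. Given $\varphi\in\Hom_R(A,R)$, put $f_v=\Psi(v)\varphi(\Th_v)$. Applying $\varphi$ to \eqref{eq:thom} gives
\[
\alpha_e\,\varphi(\Th_e)=\Psi(i(e))\,(f_{i(e)}-f_{t(e)}),
\]
so $f\in A$. The maps $D(f)$ and $\varphi$ agree on all $\Th_v$. These classes generate a submodule of $A$ with torsion quotient, so $D(f)=\varphi$.
\end{proof}

\section{Faces and compact supports}\label{sec:faces}

Our induction requires two small generalizations, which remain in force in Section \ref{sec:vanishing}. First, the labels need not come from integer vectors. We let $L$ be any free $\Lambda$-module of rank $k$ and $R$ its symmetric algebra. We consider a connected $d$-valent graph with labels $\alpha_e=\alpha_{\bar e}\in L$, a connection, and signs $\varepsilon(e,e')=\varepsilon(\bar e,\nabla_e e')$ satisfying \eqref{eq:connection} in $L$. The words coprime and split keep their meaning.

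Second, we twist the congruences by a function $\tau\colon E(\Gamma)\to\{\pm1\}$ with $\tau(\bar e)=\tau(e)$:
\[
A=A(\Gamma,\tau)=\{f\in R^{V(\Gamma)}\mid f_{i(e)}\equiv\tau(e)f_{t(e)}\bmod\alpha_e\text{ for all }e\in E(\Gamma)\}.
\]
For a subgraph $G$, the classes with \emph{compact support} in $G$ form the submodule
\[
A_c(G)=\{f\in A\mid f_v=0\text{ for }v\notin V(G),\text{ and }\alpha_e\text{ divides } f_{i(e)}\text{ for }e\notin E(G)\}.
\]
For $\tau=1$ this is the module $H^*_{T,c}(G)$ of \cite[Section 4]{GKZ26}. We have $A_c(\Gamma)=A$, and $A_c(G)\subset A_c(G')$ for $G\subset G'$.

For a submodule $X\subset L$, let $\Gamma_X$ be the subgraph consisting of all vertices and of the edges with $\alpha_e\in X$. Note that $\Gamma_X\cap\Gamma_Y=\Gamma_{X\cap Y}$.

\begin{lem}\label{lem:local}
Let $G$ be a subgraph containing all vertices of $\Gamma$.
\begin{enumerate}[(i)]
\item $A_c(G)$ is the direct sum of the $A_c(F)$ over the components $F$ of $G$.
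\item For every prime ideal $\pp\subset R$, the inclusion $A_c(G\cap\Gamma_{\pp\cap L})\subset A_c(G)$ becomes an equality after localization at $\pp$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $A_c(G)$ is the kernel of the map $R^{V(\Gamma)}\to\bigoplus_{e\in E(\Gamma)}R/(\alpha_e)$ whose $e$-component is $f_{i(e)}-\tau(e)f_{t(e)}$ if $e\in E(G)$ and $f_{i(e)}$ otherwise. Each of these conditions involves only one component of $G$, which gives (i). Localization at $\pp$ is exact and kills the summands with $\alpha_e\notin\pp$. On the remaining summands the maps for $G$ and $G\cap\Gamma_{\pp\cap L}$ coincide, which gives (ii).
\end{proof}

\begin{defn}
A \emph{face} of $\Gamma$ is a component $F$ of some $\Gamma_X$. We denote the span of its labels by $L_F$ and put $\rk F=\rk L_F$.
\end{defn}

\begin{lem}\label{lem:faces}
Let $\Gamma$ be split and let $F$ be a face. Then the connection restricts to $F$, so that $F$ is a split graph of some valency $d_F$. The module $L_F$ is a direct summand of $L$, and every face of $F$ is a face of $\Gamma$.
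\end{lem}

\begin{proof}
Let $F$ be a component of $\Gamma_X$ and let $e\in E(F)$. By \eqref{eq:connection}, we have $\alpha_{e'}\in X$ if and only if $\alpha_{\nabla_e e'}\in X$. Hence $\nabla_e$ restricts to a bijection between the edges of $F$ at the two ends of $e$. Again by \eqref{eq:connection}, these two sets of labels have the same span. As $F$ is connected, $L_F$ is spanned by a set of labels at a single vertex, and is therefore a direct summand. The faces of $F$ are components of the graphs $\Gamma_{X\cap Y}$.
\end{proof}

In a split graph the faces of rank $0$ are the vertices, and those of rank $1$ are the single edges. The graph $\Gamma$ is itself a face. The twists $\tau$ are needed because of the following Thom isomorphism.

\begin{lem}\label{lem:thomiso}
Let $\Gamma$ be split and let $F$ be a face. There are a twist $\tau_F$ on $F$ and an isomorphism of $R$-modules
\[
\iota_F\colon A(F,\tau_F)\longrightarrow A_c(F)
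\]
which raises polynomial degree by $d-d_F$. It sends classes with compact support in a face $F'$ of $F$ into $A_c(F')$.
\end{lem}

\begin{proof}
For $v\in V(F)$ let $\nu_v$ be the product of the labels of the edges in $E_v\setminus E(F)$. Let $e\in E(F)$ run from $v$ to $w$. Since $\nabla_e$ maps $E_v\setminus E(F)$ onto $E_w\setminus E(F)$, we have
\[
\nu_w\equiv\sigma(e)\nu_v\mod\alpha_e,\qquad\text{where }\ \sigma(e)=\sigma(\bar e)=\prod_{e'\in E_v\setminus E(F)}\varepsilon(e,e').
\]
Put $\tau_F=\tau\sigma$. By coprimality, a tuple $f$ vanishing outside $F$ satisfies the divisibility conditions for all edges not in $F$ if and only if $f_v=\nu_vg_v$ for some $g\in R^{V(F)}$. The congruences along these edges then hold automatically. For $e\in E(F)$ as above,
\[
f_v-\tau(e)f_w\equiv\nu_v\,(g_v-\tau_F(e)g_w)\mod\alpha_e,
\]
and $\nu_v$ is coprime to $\alpha_e$. Thus $f\in A_c(F)$ if and only if $g\in A(F,\tau_F)$, and we set $\iota_F(g)=f$.

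Suppose that $g$ has compact support in $F'$, and let $e\notin E(F')$ start at $v\in V(F')$. Then $\alpha_e$ divides $g_v$ if $e\in E(F)$, and it divides $\nu_v$ otherwise. Hence $f\in A_c(F')$.
\end{proof}

\section{A vanishing theorem for GKM graphs}\label{sec:vanishing}

We use local cohomology with respect to $R^+$; see \cite{BS} for background. For any basis $x_1,\ldots,x_k$ of $L$ and any graded $R$-module $M$, the graded modules $H^i_{R^+}(M)$ are the cohomology of $\check C\otimes_RM$, where
\[
\check C=\bigotimes_{a=1}^k\bigl(R\to R[x_a^{-1}]\bigr).
\]
This is a complex of flat modules in cohomological degrees $0,\ldots,k$, with $\check C^0=R$. The next lemma is a variant of the approximation principle of \cite{GLP} and \cite[Section 5]{DP2}.

\begin{lem}\label{lem:approx}
Let $0\to C_n\to\cdots\to C_0\to0$ be a complex of graded $R$-modules whose homology is annihilated by a power of $R^+$, and assume $H^0_{R^+}(C_0)=0$. Let $j$ be an integer such that $H^i_{R^+}(C_q)_j=0$ for all $i$ and all $q\geq1$. Then $H^i_{R^+}(C_0)_j=0$ for all $i$, and the complex is exact in polynomial degree $j$.
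\end{lem}

\begin{proof}
Let $K$ be the total complex of $\check C\otimes_RC$, with $\check C^i\otimes C_q$ in cohomological degree $i-q$. We compute its cohomology in two ways. For $i>0$ the module $\check C^i\otimes H_q(C)$ is zero. So taking homology in the direction of $C$ first gives $H^m(K)\cong H_{-m}(C)$. If we take cohomology in the direction of $\check C$ first, then in polynomial degree $j$ only the terms with $q=0$ survive. Hence
\[
H_{-m}(C)_j\cong H^m(K)_j\cong H^m_{R^+}(C_0)_j\qquad\text{for all }m\in\ZZ.
\]
The left side is zero for $m>0$ and the right side is zero for $m\leq0$. So both are always zero.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $\Gamma$ be $d$-valent and split, with labels in a free $\Lambda$-module $L$ of rank $k$. Let $\tau$ be any twist and let $A=A(\Gamma,\tau)$.
\begin{enumerate}[(i)]
\item $H^i_{R^+}(A)_j=0$ for all $i$ and all $j>d-k$.
\item The $R$-module $A$ is generated by the sets $A_c(F)_j$, where $F$ is a face and $j\leq d-\rk F$.
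\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $r=\rk\Gamma$, for all $L$, $d$ and $\tau$ at once.

\emph{Step 1: reduction to $k=r$.} By Lemma \ref{lem:faces} there is a basis $x_1,\ldots,x_k$ of $L$ whose first $r$ members span $L_\Gamma$. Let $S=\Lambda[x_1,\ldots,x_r]$, and let $A'$ be the $S$-module defined by $\Gamma$ and $\tau$ with labels in $L_\Gamma$. Divisibility by a label can be tested on the coefficients of the monomials in $x_{r+1},\ldots,x_k$. Hence
\[
A=A'\otimes_\Lambda\Lambda[x_{r+1},\ldots,x_k],
\]
and likewise for compact supports. The faces are unchanged, so (ii) for $A'$ implies (ii) for $A$. Each map $\Lambda[x_a]\to\Lambda[x_a^{\pm1}]$ is a split injection of $\Lambda$-modules. The description by $\check C$ therefore gives
\[
H^i_{R^+}(A)\cong H^{i-(k-r)}_{S^+}(A')\otimes_\Lambda N,
\]
where $N$ is free on the Laurent monomials in $x_{r+1},\ldots,x_k$ with all exponents negative. These have polynomial degree at most $r-k$. So (i) for $A'$, with the bound $d-r$, implies (i) for $A$.

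We may thus assume $L=L_\Gamma$. If $k=0$, then $\Gamma$ is a single vertex, $d=0$ and $A=R=\Lambda$, and both claims hold. From now on let $k=r\geq1$.

\emph{Step 2: the Mayer--Vietoris complex.} Let $G_1,\ldots,G_n$ be the finitely many subgraphs of the form $\Gamma_X$ with $X\neq L$. For $I\subset\{1,\ldots,n\}$ put $G_I=\bigcap_{a\in I}G_a$, with $G_\emptyset=\Gamma$. Define
\[
C_q=\bigoplus_{|I|=q}A_c(G_I),
\]
with differential the alternating sum of the inclusions $A_c(G_I)\subset A_c(G_{I\setminus\{a\}})$. Then $C_0=A$. Since $A$ is torsion-free and $k\geq1$, we have $H^0_{R^+}(C_0)=0$.

Let $\pp$ be a prime ideal not containing $R^+$. Then $\pp\cap L\neq L$, so after renumbering we have $G_1=\Gamma_{\pp\cap L}$. For every $I$ not containing $1$, the map $A_c(G_{I\cup\{1\}})_\pp\to A_c(G_I)_\pp$ is an isomorphism by Lemma \ref{lem:local}(ii). Hence $C_\pp$ is the mapping cone of an isomorphism of complexes, and is exact. The homology of $C$ is finitely generated, so it is annihilated by a power of $R^+$.

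\emph{Step 3: proof of (i).} For $q\geq1$, Lemma \ref{lem:local}(i) shows that $C_q$ is a direct sum of modules $A_c(F)$, where $F$ is a component of some $\Gamma_X$ with $X\neq L$. For such a face, $L_F\subset X$ is a proper direct summand of $L$, so $\rk F<r$. By induction, the local cohomology of $A(F,\tau_F)$ vanishes in polynomial degrees above $d_F-k$. By Lemma \ref{lem:thomiso}, that of $A_c(F)$ vanishes in polynomial degrees above
\[
(d_F-k)+(d-d_F)=d-k.
\]
So Lemma \ref{lem:approx} applies to every $j>d-k$. This proves (i), and shows that $(C_1)_j\to A_j$ is surjective for these $j$.

\emph{Step 4: proof of (ii).} For $j\leq d-k$, the set $A_j=A_c(\Gamma)_j$ is among the proposed generators. For $j>d-k$, Step 3 shows that $A_j$ lies in the sum of the $A_c(F)$ with $\rk F<r$. By induction, $A(F,\tau_F)$ is generated by classes with compact support in some face $F'$ of $F$ and of polynomial degree at most $d_F-\rk F'$. Their images under $\iota_F$ generate $A_c(F)$, lie in $A_c(F')$, and have polynomial degree at most $d-\rk F'$.
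\end{proof}

We return to untwisted GKM graphs. The case $\Lambda=\QQ$ of the following is Theorem \ref{thm:introfaces}.

\begin{cor}\label{cor:generators}
Let $\Gamma$ be a $d$-valent GKM graph which is split over $\Lambda$.
\begin{enumerate}[(i)]
\item For every integer $s$, the module $H^{2d-2s}(\Gamma;\Lambda)$ is spanned by classes with compact support in faces of rank at most $s$. It is zero for $s<0$, spanned by the $\Th_v$ for $s=0$, and spanned by the $\Th_e$ for $s=1$.
\item $\Tor_i^R(H_T^*(\Gamma;\Lambda),\Lambda)$ vanishes in degrees above $2d$, for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A=H_T^*(\Gamma;\Lambda)$. The first sentence of (i) follows from Theorem \ref{thm:vanishing}(ii). For the second, Lemma \ref{lem:thomiso} gives $A_c(v)=R\,\Th_v$ for a vertex and $A_c(e)_{d-1}=\Lambda\,\Th_e$ for an edge.

For (ii) we may assume $k\geq1$. Let $C$ be the Koszul complex of $x_1,\ldots,x_k$ on $A$. Its homology is $\Tor^R(A,\Lambda)$, which is annihilated by $R^+$. The module $C_q$ is a sum of copies of $A$ with polynomial degrees raised by $q\leq k$. By Theorem \ref{thm:vanishing}(i), its local cohomology vanishes in polynomial degrees above $d$. Lemma \ref{lem:approx} shows that $C$ is exact in these degrees.
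\end{proof}

\begin{rem}
For torus graphs, where $k=d$, equivariant graph cohomology is the face ring of a simplicial poset \cite{MMP}. In this case Theorem \ref{thm:vanishing}(i) reduces to the known vanishing of the local cohomology of face rings in positive degrees, which for simplicial complexes is part of Hochster's formula.
\end{rem}

\section{Top cohomology and Poincar\'e duality}\label{sec:top}

\begin{thm}\label{thm:top}
Let $\Gamma$ be a $d$-valent GKM graph which is split over $\Lambda$. Then $H^n(\Gamma;\Lambda)=0$ for $n>2d$, the Thom class of any vertex generates $H^{2d}(\Gamma;\Lambda)$, and
\[
H^{2d}(\Gamma;\Lambda)\cong\begin{cases}\Lambda&\text{if $\Gamma$ is orientable,}\\ \Lambda/2\Lambda&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
The first two claims follow from Corollary \ref{cor:generators} and \eqref{eq:thom}. If $\Gamma$ is $\Lambda$-orientable, integration induces a map $H^{2d}(\Gamma;\Lambda)\to\Lambda$ which sends the generator $\Th_v$ to $\pm1$, and is therefore an isomorphism. This includes fields of characteristic $2$, for which $\Lambda/2\Lambda=\Lambda$.

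In the remaining cases $\Gamma$ is not orientable, so $2\Th_v=0$ and $H^{2d}(\Gamma;\Lambda)$ is a quotient of $\Lambda/2\Lambda$. We are done if $2$ is a unit. Otherwise $\Lambda\subset\QQ$ and $\Lambda/2\Lambda=\FF_2$. As $\Gamma$ is split, any one label and any two adjacent labels are part of a basis of $L$. Hence $\Gamma$ is coprime over $\FF_2$. Reduction modulo $2$ followed by integration over $\FF_2$ is a map $H^{2d}(\Gamma;\Lambda)\to\FF_2$ which sends $\Th_v$ to $1$.
\end{proof}

\begin{thm}\label{thm:PD}
Let $\Gamma$ be a $d$-valent GKM graph which is coprime over $\Lambda$. Then $H^*(\Gamma;\Lambda)$ satisfies $2d$-dimensional Poincar\'e duality if and only if $\Gamma$ is $\Lambda$-orientable and $H_T^*(\Gamma;\Lambda)$ is a free $R$-module.
\end{thm}

\begin{proof}
Write $A=H_T^*(\Gamma;\Lambda)$ and $H^*=A/R^+A$. If $\Gamma$ is $\Lambda$-orientable and $A$ is free, we argue as in \cite[Corollary 4.9]{GKZ26}. Freeness gives $\Hom_R(A,R)\otimes_R\Lambda=\Hom_\Lambda(H^*,\Lambda)$, so the isomorphism $D$ of Proposition \ref{prop:duality} reduces to the required one.

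Conversely, suppose that $\lambda\colon H^{2d}\to\Lambda$ induces a perfect pairing. Then $\lambda\neq0$, since $H^0\neq0$. Let $K$ be the field of fractions of $\Lambda$. The graph is split over $K$, and $H^*(\Gamma;K)=H^*\otimes_\Lambda K$ because localization is exact. Thus $H^{2d}(\Gamma;K)\neq0$. By Theorem \ref{thm:top}, the graph is $\Lambda$-orientable and this space is one-dimensional. In particular $\lambda=c\int$ on $H^{2d}$ for some $c\in K^\times$.

The finitely generated $\Lambda$-module $H^*$ is isomorphic to its dual, hence free. Choose homogeneous $f_1,\ldots,f_n\in A$ lifting a basis. They generate $A$ by the graded Nakayama lemma. The constant term of the polynomial $\det(\int f_af_b)$ is $c^{-n}$ times the determinant of the perfect pairing, so this polynomial is nonzero. Hence $f_1,\ldots,f_n$ are linearly independent over $R$, and $A$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of parts 1 and 2 of Theorem \ref{thm:introZ}]
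Every GKM graph is split over $\QQ$, so Theorems \ref{thm:top} and \ref{thm:PD} with $\Lambda=\QQ$ give Theorem \ref{thm:main}. With $\Lambda=\ZZ$ they give parts 2 and 1 of Theorem \ref{thm:introZ}, respectively.
\end{proof}

\begin{rem}
Neither of the two conditions in Theorem \ref{thm:PD} implies the other. Nonorientable $T^2$-graphs have free rational equivariant cohomology by \cite[Proposition 2.25]{GKZ22}, while the graph in \cite[Example 4.10]{GKZ26} is orientable and its equivariant cohomology is not free.
\end{rem}

\section{Integer coefficients}\label{sec:Z}

Let $\Lambda=\ZZ$ and $A=H_T^*(\Gamma;\ZZ)$. It is natural to ask whether coprimality alone implies the vanishing and generation statements of Theorem \ref{thm:top}. We show that it does for $k=2$ and that it does not for $k\geq3$. This completes the proof of Theorem \ref{thm:introZ}.

\begin{prop}\label{prop:ranktwo}
Let $\Gamma$ be a $d$-valent $T^2$-GKM graph which is coprime over $\ZZ$. Then $H^n(\Gamma;\ZZ)=0$ for $n>2d$, and the Thom class of any vertex generates $H^{2d}(\Gamma;\ZZ)$. This group is infinite if $\Gamma$ is orientable, and has order at most $2$ otherwise.
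\end{prop}

\begin{proof}
Write $R=\ZZ[x,y]$. Let $P$ be the graded free module with one basis element for each $\Th_v$ and each $\Th_e$, and let $Q$ be the cokernel of $P\to A$. By coprimality, $A_c(v)=R\,\Th_v$. For a single edge $e$, any $f\in A_c(e)$ has $f_{i(e)}$ divisible by $p_e$. After subtracting a multiple of $\Th_e$ it is concentrated at $t(e)$, and is then a multiple of $\Th_{t(e)}$. By Lemma \ref{lem:local} with $G=\Gamma$ and $G=\Gamma_{\pp\cap L}$, it follows that $Q_\pp=0$ unless $\pp$ contains two adjacent labels.

Two adjacent labels have the form $m\ell$ and $m'\ell'$, with primitive linear forms $\ell,\ell'$ and coprime integers $m,m'$. So every prime $\pp$ in the support of $Q$ contains a primitive linear form. Using this form as a member of the basis defining $\check C$, we obtain $H^2_{R^+}(R/\pp)=0$. A prime filtration of $Q$ now gives $H^2_{R^+}(Q)=0$. Since $H^2_{R^+}$ is right exact, the map $H^2_{R^+}(P)\to H^2_{R^+}(A)$ is surjective. Consequently $H^2_{R^+}(A)_{j-2}$ is zero for $j>d$, and is spanned by the classes $\Th_v/xy$ for $j=d$.

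The sequence $x,y$ is regular on $A$. Indeed, if $yf=xg$ in $A$, then $f=xh$ and $g=yh$ for some $h\in R^{V(\Gamma)}$. Each $\alpha_e$ divides both $x(h_{i(e)}-h_{t(e)})$ and $y(h_{i(e)}-h_{t(e)})$, so $h\in A$. Regularity implies that the transition maps in $H^2_{R^+}(A)=\varinjlim A/(x^n,y^n)A$ are injective. Thus
\[
H^{2j}(\Gamma;\ZZ)\longrightarrow H^2_{R^+}(A)_{j-2},\qquad f\longmapsto f/xy,
\]
is injective. Hence $H^{2j}(\Gamma;\ZZ)$ is zero for $j>d$ and is spanned by the $\Th_v$ for $j=d$. The remaining claims follow from \eqref{eq:thom} and Proposition \ref{prop:duality}.
\end{proof}

\begin{thm}\label{thm:counter}
For every $m\geq0$ there is an orientable $7$-valent $T^3$-GKM graph $\Gamma$ with the following properties. Its labels at each vertex are primitive and span $\ZZ^3$; in particular it is coprime over $\ZZ$. There is a surjective homomorphism $H^{2m+2}(\Gamma;\ZZ)\to\ZZ/3$. For $m=6$, this homomorphism vanishes on the Thom classes of all vertices.
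\end{thm}

\begin{proof}
Write $R=\ZZ[x,y,z]$. Call an integer \emph{active} if it is congruent to $2$ or $3$ modulo $4$, and choose $n\geq1$ such that exactly $m$ of the numbers $0,\ldots,n-1$ are active. Put
\[
s_u=(-1)^uy,\qquad t_u=\begin{cases}(-1)^uz&\text{if $u$ is active,}\\0&\text{otherwise.}\end{cases}
\]
Let $G$ be the strip of triangles with vertices $0,\ldots,n+1$, edges $\{u,u+1\}$ labeled $x+3s_u$ for $0\leq u\leq n$, and edges $\{u,u+2\}$ labeled $x+3t_u$ for $0\leq u\leq n-1$. Exactly one of $u-2$ and $u$ is active. Hence the labels at each vertex of $G$ are distinct members of the set
\[
\mathcal S=\{x,\ x+3y,\ x-3y,\ x+3z,\ x-3z,\ y,\ z\}.
\]

\emph{The graph $\Gamma$.} Its vertices are the pairs $(u,\pm)$ with $u\in V(G)$. For each edge $\{u,u'\}$ of $G$, join $(u,+)$ to $(u',-)$ and $(u,-)$ to $(u',+)$ by edges with the same label. For each $u$ and each member of $\mathcal S$ which does not occur at $u$ in $G$, join $(u,+)$ to $(u,-)$ by an edge with this label. The result is connected, and each member of $\mathcal S$ occurs exactly once at each vertex. The label-preserving connection makes $\Gamma$ a GKM graph with $\eta(e)=-1$ for all $e$. It is bipartite, hence orientable.

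\emph{The congruences on $G$.} Let $B\subset R^{V(G)}$ be the module of tuples satisfying the congruences along the edges of $G$. For $f\in B$ write
\[
f_{u+1}-f_u=g_u\,(x+3s_u),\qquad f_{u+2}-f_u=h_u\,(x+3t_u).
\]
Denote reduction to $R/(3,x)=\FF_3[y,z]$ by a bar, and define an $R$-linear map $\rho\colon B\to\FF_3[y,z]$ by $\rho(f)=\bar g_0$. We claim that its image is the ideal $J$ generated by $(y+z)^m$.

Each triangle gives the equation
\[
x\,(g_u+g_{u+1}-h_u)+3\,(s_ug_u+s_{u+1}g_{u+1}-t_uh_u)=0.
\]
Hence the first bracket is divisible by $3$ and the second by $x$, so both vanish in $\FF_3[y,z]$. Eliminating $\bar h_u$, we obtain
\begin{equation}\label{eq:recursion}
(s_u-t_u)\,\bar g_u+(s_{u+1}-t_u)\,\bar g_{u+1}=0.
\end{equation}
This says that $(y-z)\bar g_u=(y+z)\bar g_{u+1}$ if $u$ is active, and that $\bar g_u=\bar g_{u+1}$ otherwise. Therefore $(y-z)^m\bar g_0=(y+z)^m\bar g_n$. As $y-z$ and $y+z$ are coprime in $\FF_3[y,z]$, we get $\bar g_0\in J$.

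For the reverse inclusion, let $m_u$ be the number of active integers among $0,\ldots,u-1$, and put
\[
g_u=(y-z)^{m_u}(y+z)^{m-m_u},\qquad f_u=\sum_{0\leq a<u}g_a\,(x+3s_a).
\]
These $g_u$ satisfy \eqref{eq:recursion} already in $R$. Hence $f_{u+2}-f_u=(g_u+g_{u+1})(x+3t_u)$, so $f\in B$, and $\rho(f)=(y+z)^m$. This proves the claim.

\emph{Passing to $\Gamma$.} The formula $\mathrm{tr}(f)_u=f_{(u,+)}+f_{(u,-)}$ defines an $R$-linear map $\mathrm{tr}\colon A\to B$. Its image contains $2B$, because every element of $B$ pulls back to an element of $A$. Since $2$ is invertible in $\FF_3$, the composition $\rho\circ\mathrm{tr}$ maps $A$ onto $J$. It lowers polynomial degree by one, and so induces a surjection
\[
H^{2m+2}(\Gamma;\ZZ)\longrightarrow J/R^+J\cong\ZZ/3.
\]
Finally, all values of $\mathrm{tr}(\Th_v)$ are divisible by $x(x+3y)$. The corresponding $g_0$ is thus divisible by $x$, and $\rho(\mathrm{tr}(\Th_v))=0$.
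\end{proof}

\begin{rem}
Adding further variables $x_4,\ldots,x_k$ to $\mathcal S$ gives $(k+4)$-valent examples for every $k\geq3$, with the same proof. By Theorem \ref{thm:main}, the classes obtained above degree $2d$ are torsion. In particular, for $k\geq3$ the degrees of the generators of integral equivariant graph cohomology admit no bound in terms of $d$ and $k$ alone.
\end{rem}

\end{document}
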